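\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\title{Coupled Wasserstein gradient flows via an explicit discrete pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Rnn}{{\mathbb R}_{\ge0}}
\newcommand{\dd}{\,{\mathrm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nrg}{{\mathcal E}}
\newcommand{\fish}{{\mathcal F}}
\newcommand{\diss}{{\mathcal I}}
\newcommand{\res}{{\mathcal R}}
\newcommand{\adm}{{\Gamma(\mu,\nu)}}
\newcommand{\wass}{{\mathbf W}}
\newcommand{\wassF}{\wass_F}
\newcommand{\Leb}{{\mathcal L}}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\argmin}{argmin}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

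\begin{document}

\begin{abstract}
Canc\`es, Matthes, Medina and Schmitzer showed that the minimizing movement scheme for a continuum of incompressible phases converges to a weak solution, that weak solutions are stable under perturbation of the marginals, and that they tend to the entropic optimal transport plan.
We give a short proof of all three statements under the same hypotheses.
Each step of the scheme is solved through an unconstrained concave problem, in which the pressure is given by an explicit formula.
One elementary compactness lemma then yields both existence and stability.
The long-time limit follows from a logarithmic Sobolev inequality on each fiber. This also gives an exponential rate, which the original work observed numerically.
\end{abstract}

\keywords{multiphase flow, fibered Wasserstein distance, minimizing movements, entropic optimal transport, logarithmic Sobolev inequality}
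\subjclass[2020]{35K51, 35A15, 35B40, 49Q22}

\maketitle

\section{Introduction}

\subsection{Problem setup}
Fix a compact domain $X\subset\R^d$ with a probability density $\mu$, and a compact set of labels $Y\subset\R^{d'}$ with a probability measure $\nu$. Write $\Leb$ for the Lebesgue measure on $X$ and $\adm$ for the set of couplings of $\mu$ and $\nu$. Given a potential $V(x,y)$ and $\kappa>0$, we consider the system introduced in \cite{CMMS} for densities $r(t,x,y)$ and a pressure $\Pi(t,x)$:
\begin{equation}\label{eq:pde}
\partial_t r=\nabla\cdot\big(\kappa\nabla r+r\,\nabla[V-\Pi]\big),
\qquad
\int_Y r(t,x,y)\dd\nu(y)=\mu(x),
\end{equation}
with no flux through $\partial X$. Here and below, $\nabla$ and $\Delta$ act on $x$ only.

The system is formally the gradient flow of
\[
\nrg(\rho):=\int V\dd\rho+\kappa\int_{X\times Y}(r\log r-r+1)\dd x\dd\nu
\qquad\text{for }\rho=r\,\Leb\otimes\nu\in\adm,
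\]
extended by $+\infty$ to all other measures. The metric is the fibered distance (see \cite{PP})
\[
\wassF(\rho,\rho')^2:=\int_Y\wass(\rho_y,\rho'_y)^2\dd\nu(y),
\]
where $\wass$ is the quadratic Wasserstein distance and $(\rho_y)_y$ is the disintegration of $\rho$ with respect to $\nu$. The associated minimizing movement scheme \cite{JKO} with step $\tau>0$ starts from $\rho^0_\tau:=\rho^0$ and reads
\begin{equation}\label{eq:jko}
\rho^n_\tau:=\argmin_{\rho\in\adm}\nrg_\tau(\rho\mid\rho^{n-1}_\tau),
\qquad
\nrg_\tau(\rho\mid\hat\rho):=\frac{1}{2\tau}\wassF(\rho,\hat\rho)^2+\nrg(\rho).
\end{equation}

\subsection{Motivation and earlier work}
When $\nu$ has finite support, \eqref{eq:pde} models incompressible phases in a medium of porosity $\mu$. Such flows were constructed by minimizing movements in \cite{CGM}. For general $\nu$, the energy is the entropic transport cost, and \eqref{eq:pde} is a diffusive counterpart of the flow of Angenent, Haker and Tannenbaum \cite{AHT}. Other dynamics on couplings with the same equilibrium are studied in \cite{CLP,SZ}; there the marginals are preserved by conditional expectations in the drift instead of a pressure.

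The only analysis of \eqref{eq:pde} for general $\nu$ known to us is \cite{CMMS}. It first finds the minimizer in \eqref{eq:jko} and then has to recover a pressure from it. This requires a positivity lemma, the stability of Kantorovich potentials, a Hahn--Banach argument and a separate regularity proof for the multiplier. The limit $\tau\to0$ uses the Aubin--Lions theorem of Rossi and Savar\'e \cite{RS}. The limit $t\to\infty$ uses the stability result, the lower semicontinuity of the dissipation and a classification of the states that do not dissipate.

We keep from \cite{CMMS} the scheme, the form of the estimates, and the idea that averages over $Y$ converge strongly. None of its lemmas is used.

\subsection{Outline}\hfill

\textit{Existence of weak solutions.}
Call $\psi\in C_c^\infty(\Rnn\times X\times Y)$ \emph{admissible} if $\mathbf n\cdot\nabla\psi=0$ on $\partial X$, and set
\[
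\res(\psi;\rho,\Pi):=\int_0^\infty\!\!\int\big(\partial_t\psi+\kappa\Delta\psi-\nabla\psi\cdot\nabla[V-\Pi]\big)\dd\rho_t\dd t+\int\psi(0)\dd\rho_0 .
\]
A \emph{weak solution} with datum $\rho^0$ consists of a $\wass$-continuous curve $\rho:\Rnn\to\adm$ with $\rho_0=\rho^0$, and of $\Pi\in L^2_{loc}(\Rnn;H^1(X))$, such that $\res(\psi;\rho,\Pi)=0$ for all admissible $\psi$. In addition, for a.e.\ $t$, we require that $\rho_t$ has a density $r_t$ with respect to $\Leb\otimes\nu$, that $\int\Pi_t\dd\mu=0$, and that
\begin{equation}\label{eq:elliptic}
\int\nabla\xi\cdot\nabla\Pi_t\dd\mu=\int\nabla\xi\cdot\nabla V\dd\rho_t-\kappa\int\Delta\xi\dd\mu
\end{equation}
for all $\xi\in C^\infty(X)$ with $\mathbf n\cdot\nabla\xi=0$ on $\partial X$. Theorem~\ref{thm:existence}, which is the main result \cite[Lemma 10]{CMMS}, states that the scheme converges to a weak solution along subsequences.

Our main simplification is to construct the pressure together with the minimizer. For any bounded function $\phi(x,y)$, the density $e^{(\Pi-V-\phi)/\kappa}$ satisfies the volume constraint exactly when
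\begin{equation}\label{eq:formula}
\Pi(x)=\kappa\log\mu(x)-\kappa\log\int_Y e^{-(V+\phi)(x,y)/\kappa}\dd\nu(y).
\end{equation}
In Section~\ref{sec:discrete} we choose $\phi$ by maximizing a concave functional without constraints. The minimizer of \eqref{eq:jko}, its uniqueness and positivity, the Euler--Lagrange equation and the regularity of $\Pi$ are then read off at once. The variation of the $c$-transform used there is due to Gangbo \cite{Gangbo}. Dual formulations of minimizing movements were developed in \cite{JKT,JLL}, and we bound the maximizer by a Sinkhorn step, as in \cite{DMG}. For the limit $\tau\to0$ in Section~\ref{sec:existence}, we only need to cut off high frequencies in $x$, as in Hopf's argument for the Navier--Stokes equations \cite{Hopf}.

\textit{Stability of solutions.}
The compactness lemma of Section~\ref{sec:existence} allows the marginals to vary. Theorem~\ref{thm:stability} in Section~\ref{sec:stability}, which is \cite[Lemma 13]{CMMS}, is a special case of it.

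\textit{Convergence to equilibrium.}
In Section~\ref{sec:asymptotic} we bound the excess energy by the dissipation. Theorem~\ref{thm:asymptotic} follows; it is \cite[Lemma 16]{CMMS} with an exponential rate added. The comparison with a Gibbs measure built from the current state is borrowed from the theory of mean-field Langevin dynamics \cite{NWS,Chizat}; see also \cite{ENS} for a Fokker--Planck equation with one scalar constraint. It applies here because the pressure is bounded.

\subsection{General hypotheses}\label{sec:hyp}
The hypotheses are those of \cite{CMMS}.
\begin{itemize}
\item The interior of $X$ is a bounded, connected, smooth domain with closure $X$. The set $Y$ is compact, and no condition is placed on $\nu$.
\item The density $\mu$ lies between two positive constants and has finite Fisher information. Thus $\log\mu\in H^1(X)\cap L^\infty(X)$.
\item $V\in C^2(X\times Y)$ is non-negative, and we put $L:=\|\nabla V\|_\infty$. Functions of class $C^k$ are understood as restrictions of $C^k$ functions on the ambient space.
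\item The datum satisfies $\nrg(\rho^0)<\infty$.
\end{itemize}
Replacing $(V,\Pi,\nrg,t,\tau)$ by $(V/\kappa,\Pi/\kappa,\nrg/\kappa,\kappa t,\kappa\tau)$ turns both the equation and the scheme into those for $\kappa=1$. \emph{We therefore take $\kappa=1$ from now on.}

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|_\rho$ for the norm of $L^2(\rho)$ and $\KL(\rho\mid\sigma):=\int\log(\mathrm d\rho/\mathrm d\sigma)\dd\rho$. The relative entropy is jointly weak* lower semicontinuous \cite[Lemma 9.4.3]{AGS}, hence so is $\nrg$, also when the marginals vary. For probability measures, Pinsker's inequality states that $2\KL(\rho\mid\sigma)$ dominates the squared $L^1$ distance of the densities.

Suppose that $\Pi(x)$ and $\phi(x,y)$ are bounded and that $\sigma:=e^{\Pi-V-\phi}\Leb\otimes\nu$ has mass one. Expanding the logarithm gives
\begin{equation}\label{eq:gibbs}
\nrg(\rho)+\int\phi\dd\rho=\KL(\rho\mid\sigma)+\int\Pi\dd\mu+|X|-1
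\qquad\text{for all }\rho\in\adm .
\end{equation}

Let $(e_j)_{j\ge1}$ be an orthonormal basis of $L^2(X)$ made of Neumann eigenfunctions of $-\Delta$, with eigenvalues $0=\lambda_1<\lambda_2\le\dots\to\infty$. The $e_j$ are smooth on $X$, their span is dense in $H^1(X)$, and
\begin{equation}\label{eq:cutoff}
\|f\|_{L^2}^2\le\sum_{j<N}\langle f,e_j\rangle^2+\lambda_N^{-1}\|\nabla f\|_{L^2}^2
\qquad\text{for }f\in H^1(X),\ N\ge2 .
\end{equation}

For $\rho=r\,\Leb\otimes\nu\in\adm$ put $b_\rho:=\mu^{-1}\int_Y r\,\nabla V\dd\nu$, so that $|b_\rho|\le L$. By integration by parts and density, equation \eqref{eq:elliptic} for $\rho$, even if tested only with the $e_j$, is equivalent to
\begin{equation}\label{eq:pressure}
\int\nabla\xi\cdot\nabla\Pi\dd\mu=\int\nabla\xi\cdot(b_\rho+\nabla\log\mu)\dd\mu
\qquad\text{for all }\xi\in H^1(X).
\end{equation}
By the Lax--Milgram theorem, \eqref{eq:pressure} has exactly one solution with zero $\mu$-mean. We call it $\Pi[\rho]$, and note that $\|\nabla\Pi[\rho]\|_\mu\le L+\|\nabla\log\mu\|_\mu$.

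Now let $\rho$ be a probability measure on $X\times Y$ with second marginal $\nu$. Suppose that $\rho=r\,\Leb\otimes\nu$, that $r(\cdot,y)\in W^{1,1}(X)$ for $\nu$-a.e.\ $y$, and that $\nabla r=gr$ for some $g\in L^2(\rho)$. We then write $g=\nabla\log r$ and define the \emph{Fisher information}
\[
\fish(\rho):=\|\nabla\log r\|_\rho^2=4\int_{X\times Y}|\nabla\sqrt r|^2\dd x\dd\nu .
\]
Otherwise $\fish(\rho):=\infty$. If $\rho\in\adm$, $\fish(\rho)<\infty$ and $\Pi\in H^1(X)$, the \emph{dissipation} is
\[
\diss(\rho,\Pi):=\|v\|_\rho^2,\qquad v:=\nabla(V-\Pi+\log r).
\]
The first lemma is standard. The second marginals in it may vary.

\begin{lemma}\label{lem:lsc}
If $\rho_k\weakto\rho$ weak* and $\rho(\partial X\times Y)=0$, then $\fish(\rho)\le\liminf_k\fish(\rho_k)$.
\end{lemma}

\begin{proof}
Assume that the lower limit $\ell$ is finite. For $C^1$ vector fields $\xi$ vanishing near $\partial X\times Y$, integration by parts gives $|\int\nabla\cdot\xi\dd\rho_k|\le\fish(\rho_k)^{1/2}\|\xi\|_{\rho_k}$. Hence $|\int\nabla\cdot\xi\dd\rho|\le\ell^{1/2}\|\xi\|_\rho$, and the Riesz theorem provides $g$ with $\|g\|_\rho^2\le\ell$ and $\int\nabla\cdot\xi\dd\rho=-\int\xi\cdot g\dd\rho$. Take $\xi=\xi_1(x)\chi(y)$ with $\xi_1$ in a countable dense set. It follows that, for $\nu$-a.e.\ $y$, the distributional gradient of $\rho_y$ inside $X$ is the finite measure $g\rho_y$. The mollifications of $\rho_y$ are then bounded in $W^{1,1}_{loc}$ and precompact in $L^1_{loc}$. So $\rho_y$ has a density $r(\cdot,y)$, and $\nabla r=gr$.
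\end{proof}

\begin{lemma}\label{lem:static}
Let $\rho\in\adm$ with $\fish(\rho)<\infty$, and let $\Pi\in H^1(X)$.
\begin{enumerate}[label=\roman*)]
\item For $\zeta\in C^1(X\times Y)$, the average $\omega:=\int_Y\zeta r\dd\nu$ satisfies
\[
|\omega|\le\|\zeta\|_\infty\,\mu,\qquad
\|\nabla\omega\|_{L^2}^2\le2\|\mu\|_\infty\|\zeta\|_{C^1}^2\big(1+\fish(\rho)\big).
\]
\item $\fish(\rho)+\|\nabla\Pi\|_\mu^2\le C\big(1+\diss(\rho,\Pi)\big)$, where $C$ depends only on $L$ and $\|\nabla\log\mu\|_\mu$.
\item $\diss(\rho,\Pi[\rho])\le\diss(\rho,\Pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\nabla\omega=\int_Y(\nabla\zeta+\zeta\nabla\log r)\,r\dd\nu$. Since $\int_Yr\dd\nu=\mu$, the Cauchy--Schwarz inequality gives i). For $\zeta=1$ the same formula reads $\nabla\mu=\int_Yr\,\nabla\log r\dd\nu$. Therefore
\begin{equation}\label{eq:mean}
\int\nabla\xi\cdot v\dd\rho=\int\nabla\xi\cdot(b_\rho+\nabla\log\mu-\nabla\Pi)\dd\mu
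\qquad\text{for all }\xi\in H^1(X).
\end{equation}
The choice $\xi=\Pi$ yields $\|\nabla\Pi\|_\mu\le\|v\|_\rho+L+\|\nabla\log\mu\|_\mu$. Together with $\|\nabla\log r\|_\rho\le\|v\|_\rho+L+\|\nabla\Pi\|_\mu$, this is ii). For $\Pi=\Pi[\rho]$ the right-hand side of \eqref{eq:mean} vanishes. Thus $v$ is orthogonal in $L^2(\rho)$ to every $\nabla\xi$, which implies iii).
\end{proof}

\section{Minimizing movements by duality}\label{sec:discrete}

Of the two marginal constraints in \eqref{eq:jko}, the first is solved by formula \eqref{eq:formula}. The second will hold by itself, because mass is only moved within fibers. Neither calls for a multiplier theorem.

\begin{lemma}\label{lem:step}
Let $\tau>0$ and $\nrg(\hat\rho)<\infty$. Then $\nrg_\tau(\cdot\mid\hat\rho)$ has a unique minimizer $\rho\in\adm$. Its density is
\[
r=e^{\Pi-V-\phi},
\]
where $\phi$ is bounded and uniformly Lipschitz in $x$, and $\Pi\in H^1(X)\cap L^\infty(X)$ is given by \eqref{eq:formula} and has zero $\mu$-mean. Moreover $\fish(\rho)<\infty$, and $v=\nabla(V-\Pi+\log r)$ satisfies
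\begin{equation}\label{eq:EL}
(x+\tau v,\,y)_\sharp\rho=\hat\rho,
\qquad
\wassF(\rho,\hat\rho)^2=\tau^2\,\diss(\rho,\Pi).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the space of bounded Borel functions on $X\times Y$ that are continuous in $x$. For $\phi\in\mathcal C$ define
\begin{gather*}
\phi^c(x',y):=\min_{x\in X}\Big\{\frac{|x-x'|^2}{2\tau}-\phi(x,y)\Big\},
\qquad
p_\phi(x):=-\log\int_Ye^{-V-\phi}\dd\nu,\\
J(\phi):=\int\phi^c\dd\hat\rho+\int p_\phi\dd\mu .
\end{gather*}
The function $\phi^c$ belongs to $\mathcal C$ and is $\Lambda$-Lipschitz in $x'$, with $\Lambda:=\diam(X)/\tau$. The functional $J$ is concave (by H\"older's inequality for the second term) and does not change when a constant is added to $\phi$.

\smallskip
\textit{Step 1: $J$ has a maximizer that is Lipschitz in $x$.}
Put $A:=\|V\|_\infty+\Lambda\diam(X)$, and let $K$ consist of all $\phi\in\mathcal C$ that are $\Lambda$-Lipschitz in $x$ and bounded by $2A$. We claim that any $\phi\in\mathcal C$ can be replaced by an element of $K$ without lowering $J$.

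Since $\phi^{cc}\ge\phi$, $\phi^{ccc}\ge\phi^c$, and $p_\phi$ increases with $\phi$, we may pass to $\phi^{cc}$ and assume that $\phi$ is $\Lambda$-Lipschitz in $x$. Then $\osc p_\phi\le A$, and after adding a constant to $\phi$ we have $|p_\phi|\le A$. Let $q(y):=\log\int_Xe^{p_\phi-V-\phi}\dd\mu$. Then $\phi+q\in K$, because
\[
\phi(x,y)+q(y)=\log\int_X\exp\big[p_\phi(z)-V(z,y)+\phi(x,y)-\phi(z,y)\big]\dd\mu(z).
\]
Using $(\phi+q)^c=\phi^c-q$ and $-\log a\ge1-a$, we find
\begin{align*}
J(\phi+q)-J(\phi)
&=-\int_Yq\dd\nu-\int_X\log\Big(\int_Ye^{p_\phi-V-\phi-q}\dd\nu\Big)\dd\mu\\
&\ge2-\int_Ye^q\dd\nu-\int_{X\times Y}e^{p_\phi-V-\phi-q}\dd\mu\dd\nu=0,
\end{align*}
as the last two integrals equal one by the definitions of $p_\phi$ and $q$. This proves the claim.

If a sequence in $K$ converges in $L^2(\Leb\otimes\nu)$, then a subsequence converges in $L^2(X)$ for $\nu$-a.e.\ $y$, hence uniformly on these fibers by the Lipschitz bound. So $K$ is closed in $L^2(\Leb\otimes\nu)$, and $J$ is continuous on $K$ by dominated convergence. A continuous concave function attains its maximum on a closed, bounded, convex subset of a Hilbert space. We fix a maximizer $\phi$, which then maximizes $J$ on all of $\mathcal C$, and set
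\[
\Pi:=\log\mu+p_\phi,\qquad \rho:=e^{\Pi-V-\phi}\Leb\otimes\nu .
\]
Adding a constant to $\phi$ leaves $\rho$ unchanged and achieves $\int\Pi\dd\mu=0$. The first marginal of $\rho$ is $\mu$. Since $p_\phi$ is Lipschitz, $\Pi\in H^1\cap L^\infty$.

\smallskip
\textit{Step 2: $\rho$ is obtained from $\hat\rho$ by a map along the fibers.}
By Rademacher's theorem and $\hat\rho\ll\Leb\otimes\nu$, for $\hat\rho$-a.e.\ $(x',y)$ the point $x'$ is interior and $\phi^c(\cdot,y)$ is differentiable there. At such a point, every minimizer $x$ in the definition of $\phi^c$ satisfies $\nabla\phi^c(x',y)=(x'-x)/\tau$. The minimizer is therefore unique; call it $S(x',y)$. Let $\chi\in C(X\times Y)$, and let $x_\eps$ be a minimizer in the definition of $(\phi+\eps\chi)^c(x',y)$. Then
\[
-\eps\chi(x_\eps,y)\le(\phi+\eps\chi)^c(x',y)-\phi^c(x',y)\le-\eps\chi(S(x',y),y),
\]
and $x_\eps\to S(x',y)$ as $\eps\to0$ by compactness and uniqueness. Dominated convergence gives
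\[
0=\frac{\mathrm d}{\mathrm d\eps}\Big|_{\eps=0}J(\phi+\eps\chi)
=-\int\chi(S(x',y),y)\dd\hat\rho+\int\chi\dd\rho .
\]
Thus $\rho=(S,y)_\sharp\hat\rho$, and in particular $\rho\in\adm$. The formula for $r$ now shows that $\fish(\rho)<\infty$ and $v=-\nabla\phi$.

Since $\rho\ll\Leb\otimes\nu$, for $\hat\rho$-a.e.\ $(x',y)$ the point $x=S(x',y)$ is in turn interior, and $\phi(\cdot,y)$ is differentiable there. Its minimality gives $x'=x-\tau\nabla\phi(x,y)=x+\tau v(x,y)$. This is the first identity in \eqref{eq:EL}.

\smallskip
\textit{Step 3: $\rho$ is the unique minimizer.}
Let $\rho'\in\adm$. Integrating $|x-x'|^2/(2\tau)\ge\phi(x,y)+\phi^c(x',y)$ against an optimal plan in each fiber, we get
\begin{equation}\label{eq:weakdual}
\frac1{2\tau}\wassF(\rho',\hat\rho)^2\ge\int\phi\dd\rho'+\int\phi^c\dd\hat\rho .
\end{equation}
For $\rho'=\rho$, the cost of the plans induced by $S$ equals the right-hand side. These plans are therefore optimal, \eqref{eq:weakdual} is an equality, and the second identity in \eqref{eq:EL} follows. Combining \eqref{eq:weakdual} with \eqref{eq:gibbs} for $\sigma=\rho$, we conclude that
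\[
\nrg_\tau(\rho'\mid\hat\rho)\ge\nrg_\tau(\rho\mid\hat\rho)+\KL(\rho'\mid\rho).\qedhere
\]
\end{proof}

The scheme \eqref{eq:jko} is thus well defined. Let $\Pi^n_\tau$ and $v^n_\tau$ be the pressure and the vector field that Lemma~\ref{lem:step} attaches to $\rho^n_\tau$. We interpolate by $\bar\rho_\tau(0):=\rho^0$ and
\[
\bar\rho_\tau(t):=\rho^n_\tau,\qquad\bar\Pi_\tau(t):=\Pi^n_\tau\qquad\text{for }(n-1)\tau<t\le n\tau .
\]

\begin{lemma}\label{lem:discrete}
Let $0<\tau\le1$.
\begin{enumerate}[label=\roman*)]
\item $\nrg(\rho^n_\tau)+\frac\tau2\diss(\rho^n_\tau,\Pi^n_\tau)\le\nrg(\rho^{n-1}_\tau)$ for $n\ge1$. In particular $\sum_n\tau\,\diss(\rho^n_\tau,\Pi^n_\tau)\le2\nrg(\rho^0)$.
\item For $0\le s\le t$ there is a map $M:X\times Y\to X$ with $(M,y)_\sharp\bar\rho_\tau(t)=\bar\rho_\tau(s)$ and
\[
\|M-x\|^2_{\bar\rho_\tau(t)}\le2\nrg(\rho^0)(t-s+\tau).
\]
\item $\res(\psi;\bar\rho_\tau,\bar\Pi_\tau)=O(\tau)$ for every admissible $\psi$.
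\end{enumerate}
\end{lemma}

\begin{proof}
For i), compare $\rho^n_\tau$ with $\rho^{n-1}_\tau$ in \eqref{eq:jko}, and use \eqref{eq:EL} and $\nrg\ge0$. For ii), compose the maps in \eqref{eq:EL} over the at most $(t-s+\tau)/\tau$ steps between $s$ and $t$. Then $\|M-x\|_{\bar\rho_\tau(t)}$ is at most the sum of $\tau\|v^n_\tau\|_{\rho^n_\tau}$ over these steps, and we conclude by the Cauchy--Schwarz inequality and i).

For iii), put $\psi_n:=\psi(n\tau)$. Summation by parts and \eqref{eq:EL} give
\[
\int_0^\infty\!\!\int\partial_t\psi\dd\bar\rho_\tau\dd t+\int\psi_0\dd\rho^0
=\sum_{n\ge1}\int\big[\psi_{n-1}(x+\tau v^n_\tau,y)-\psi_{n-1}(x,y)\big]\dd\rho^n_\tau .
\]
By Taylor's formula, the bracket equals $\int_{(n-1)\tau}^{n\tau}\nabla\psi\cdot v^n_\tau\dd t$ up to $O(\tau^2(1+|v^n_\tau|^2))$. Only $O(1/\tau)$ terms are non-zero, so by i) the total error is $O(\tau)$. Finally, integration by parts gives $\int\nabla\psi\cdot v^n_\tau\dd\rho^n_\tau=\int(\nabla\psi\cdot\nabla[V-\Pi^n_\tau]-\Delta\psi)\dd\rho^n_\tau$.
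\end{proof}

\section{Existence of weak solutions}\label{sec:existence}

We pass to the limit only once, in a setting that also covers varying marginals. Let $\rho_k$ be curves in $\Gamma(\mu_k,\nu_k)$ with densities $r_k$ with respect to $\Leb\otimes\nu_k$, and let $\Pi_k$ be pressures. We say that $(\rho_k,\Pi_k)$ \emph{converges} to $(\rho,\Pi)$ if, for all $T>0$ and $\zeta\in C^1_c(\Rnn\times X\times Y)$,
\begin{align}
\rho_k(t)&\to\rho_t&&\text{in $\wass$, uniformly on }[0,T],\label{eq:c1}\\
\Pi_k&\weakto\Pi&&\text{weakly in }L^2(0,T;H^1(X)),\label{eq:c2}\\
\omega_k&\to\omega&&\text{strongly in }L^2((0,T)\times X),\label{eq:c3}\\
\omega_k\nabla\Pi_k&\weakto\omega\nabla\Pi&&\text{weakly in }L^1((0,T)\times X),\label{eq:c4}
\end{align}
where $\omega_k:=\int_Y\zeta r_k\dd\nu_k$ and $\omega:=\int_Y\zeta r\dd\nu$. The point is \eqref{eq:c3}: low frequencies of $\omega_k$ converge because of \eqref{eq:c1}, and high frequencies are small because of Lemma~\ref{lem:static}~i).

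\begin{lemma}\label{lem:compact}
Let $\mu_k\to\mu$ in $L^2(X)$, with common positive lower and upper bounds, and let $\nu_k\weakto\nu$. Let $\rho_k:\Rnn\to\Gamma(\mu_k,\nu_k)$ be Borel curves with $\rho_k(0)\weakto\rho^0$, and let $\Pi_k\in L^2_{loc}(\Rnn;H^1(X))$ have zero $\mu_k$-mean for a.e.\ $t$. Assume that, for some $C$, some $\eps_k\to0$ and all $s,t,T\ge0$,
\begin{equation}\label{eq:bounds}
\wass(\rho_k(s),\rho_k(t))^2\le C(|t-s|+\eps_k),
\qquad
\int_0^T\big(\fish(\rho_k)+\|\nabla\Pi_k\|_{L^2}^2\big)\dd t\le C(1+T),
\end{equation}
and that $\res(\psi;\rho_k,\Pi_k)\to0$ for every admissible $\psi$. Then a subsequence converges, in the sense of \eqref{eq:c1}--\eqref{eq:c4}, to a weak solution $(\rho,\Pi)$ with datum $\rho^0$. Moreover $\Pi_t=\Pi[\rho_t]$ for a.e.\ $t$, and for all $s<t$,
\begin{equation}\label{eq:lsc}
\int_s^t\diss(\rho,\Pi)\le\liminf_k\int_s^t\diss(\rho_k,\Pi_k).
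\end{equation}
\end{lemma}

\begin{proof}
Extract a subsequence along which $\rho_k(t)$ converges for all rational $t$. The first bound in \eqref{eq:bounds} upgrades this to \eqref{eq:c1}, with a continuous limit $\rho:\Rnn\to\adm$. The second bound and Poincar\'e's inequality give \eqref{eq:c2} along a further subsequence, and $\int\Pi_t\dd\mu=0$ for a.e.\ $t$ since $\mu_k\to\mu$ in $L^2$. By Lemma~\ref{lem:lsc} and Fatou's lemma, $\int_0^T\fish(\rho_t)\dd t\le C(1+T)$. In particular $\rho_t$ has a density for a.e.\ $t$.

By Lemma~\ref{lem:static}~i), $\omega_k-\omega$ is bounded in $L^\infty$ and in $L^2(0,T;H^1(X))$. Hence \eqref{eq:cutoff} gives
\[
\int_0^T\|\omega_k-\omega\|_{L^2}^2\dd t
\le\sum_{j<N}\int_0^T\Big|\int e_j\,\zeta(t)\dd(\rho_k(t)-\rho_t)\Big|^2\dd t+\frac{C'}{\lambda_N},
\]
with $C'$ independent of $k$ and $N$. The sum tends to zero as $k\to\infty$ by \eqref{eq:c1} and dominated convergence. Letting $N\to\infty$ proves \eqref{eq:c3}, and \eqref{eq:c4} follows from \eqref{eq:c2} and \eqref{eq:c3}.

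Applying \eqref{eq:c4} to the components of a $C^1_c$ vector field $\xi(t,x,y)$, we obtain
\begin{equation}\label{eq:product}
\int_0^\infty\!\!\int\xi\cdot\nabla\Pi_k\dd\rho_k\dd t\to\int_0^\infty\!\!\int\xi\cdot\nabla\Pi\dd\rho\dd t .
\end{equation}
For $\xi=\nabla\psi$ this is the only term of $\res(\psi;\rho_k,\Pi_k)$ that is not covered by \eqref{eq:c1}. So $\res(\psi;\rho,\Pi)=0$. The test functions $\psi=\theta(t)e_j(x)$ with $\theta\in C_c^\infty(0,\infty)$ give \eqref{eq:elliptic} for all $e_j$ and a.e.\ $t$. This means $\Pi_t=\Pi[\rho_t]$.

Finally, let $\xi$ be supported in $(s,t)\times\operatorname{int}X\times Y$, and let $v_k,v$ be the fields in the definition of $\diss$. Integrating $|v_k|^2\ge2\xi\cdot v_k-|\xi|^2$ gives
\[
\int_s^t\diss(\rho_k,\Pi_k)\ge\int_s^t\!\!\int\big(2\xi\cdot\nabla[V-\Pi_k]-2\nabla\cdot\xi-|\xi|^2\big)\dd\rho_k .
\]
By \eqref{eq:c1} and \eqref{eq:product}, the right-hand side tends to $\int_s^t\!\int(2\xi\cdot v-|\xi|^2)\dd\rho$. The supremum over $\xi$ yields \eqref{eq:lsc}.
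\end{proof}

\begin{theorem}[Convergence of the scheme]\label{thm:existence}
Assume the hypotheses of Section~\ref{sec:hyp}. Every sequence $\tau\to0$ has a subsequence along which $(\bar\rho_\tau,\bar\Pi_\tau)$ converges, in the sense of \eqref{eq:c1}--\eqref{eq:c4}, to a weak solution $(\rho,\Pi)$ with datum $\rho^0$. The measure $\rho_t$ has a density for every $t$, and for a.e.\ $t$ the pressure $\Pi_t$ is the unique solution of \eqref{eq:elliptic} with zero $\mu$-mean. For $0\le s\le t$,
\begin{gather}
\nrg(\rho_t)+\frac12\int_0^t\diss(\rho,\Pi)\le\nrg(\rho^0),\label{eq:e1}\\
\wass(\rho_s,\rho_t)^2,\ \wassF(\rho_s,\rho_t)^2\le2\nrg(\rho^0)(t-s),\label{eq:e2}\\
\int_s^t\|\nabla\Pi\|_\mu^2\le C(t-s),\qquad\int_s^t\fish(\rho)\le C\big(\nrg(\rho^0)+t-s\big),\label{eq:e3}
\end{gather}
where $C$ depends only on $L$ and the Fisher information of $\mu$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:discrete} and Lemma~\ref{lem:static}~ii) verify the assumptions of Lemma~\ref{lem:compact}, with constant marginals and $\eps_k=\tau$. This gives the convergence and the equations. Summing Lemma~\ref{lem:discrete}~i), and using \eqref{eq:lsc} and the lower semicontinuity of $\nrg$, we get \eqref{eq:e1}. So every $\rho_t$ has a density. The bounds \eqref{eq:e3} follow from $\Pi_t=\Pi[\rho_t]$, Lemma~\ref{lem:static}~ii) and \eqref{eq:e1}.

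For \eqref{eq:e2}, take $M$ from Lemma~\ref{lem:discrete}~ii), and let $\gamma$ be a weak* cluster point of $(x,M,y)_\sharp\bar\rho_\tau(t)$ along the subsequence. It couples $\rho_t$ and $\rho_s$ without moving $y$, at cost at most $2\nrg(\rho^0)(t-s)$. This bounds $\wass$, and also $\wassF$ after disintegration in $y$.
\end{proof}

\begin{remark}[Comparison of conventions]
The optimal maps in \eqref{eq:EL} are unique by Brenier's theorem, and $r>0$. Hence $\Pi^n_\tau$ is the same discrete pressure as in \cite{CMMS}. The interpolants there use the index $\lfloor t/\tau\rfloor$, which shifts ours by $\tau$ (with $\Pi^0_\tau:=0$, say). The shift preserves \eqref{eq:c1}--\eqref{eq:c4}, because $\rho$ and $\zeta$ are continuous in time, the averages are uniformly bounded, and translations are strongly continuous on $L^2$.

The auxiliary bounds \eqref{eq:e1}--\eqref{eq:e3} correspond to \cite[Lemmas 11 and 12]{CMMS}, which are printed with other numerical constants. Comparison with the previous iterate, used there as well as here, gives the energy inequality in the form \eqref{eq:e1}. The values of the constants play no role in the three theorems.
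\end{remark}

\section{Stability of weak solutions}\label{sec:stability}

Exact solutions have $\res=0$, so no further argument is needed to vary the data. The following statement includes the passage from finitely many phases to a continuum.

\begin{theorem}[Stability]\label{thm:stability}
Let $\mu_k\to\mu$ in $L^2(X)$, with common positive lower and upper bounds and bounded Fisher information, and let $\nu_k\weakto\nu$. Let $\rho^0_k\in\Gamma(\mu_k,\nu_k)$ have bounded energies and converge weak* to $\rho^0$. Let $(\rho_k,\Pi_k)$ be weak solutions with these data that satisfy \eqref{eq:e2} and \eqref{eq:e3}, with any constants independent of $k$. (The solutions of Theorem~\ref{thm:existence} qualify.)

Then a subsequence converges, in the sense of \eqref{eq:c1}--\eqref{eq:c4}, to a weak solution with marginals $\mu,\nu$ and datum $\rho^0$, and \eqref{eq:lsc} holds. If the $(\rho_k,\Pi_k)$ satisfy \eqref{eq:e1}, then so does the limit, with the lower limit of the initial energies on the right-hand side.
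\end{theorem}

\begin{proof}
By lower semicontinuity, $\mu$ and $\rho^0$ satisfy the hypotheses of Section~\ref{sec:hyp}. The assumed estimates give \eqref{eq:bounds} with $\eps_k=0$, so Lemma~\ref{lem:compact} applies. The last claim follows from \eqref{eq:lsc} and the joint lower semicontinuity of the energy.
\end{proof}

\section{Long-time limit of weak solutions}\label{sec:asymptotic}

The energy is lower semicontinuous on the compact set $\adm$ and finite at $\mu\otimes\nu$, so it has a minimizer $\rho_*$, with density $r_*$. For $\rho$ of finite energy and $\sigma:=(\rho+\rho_*)/2$, minimality and Pinsker's inequality give
\begin{equation}\label{eq:pinsker}
\nrg(\rho)-\nrg(\rho_*)\ge\nrg(\rho)+\nrg(\rho_*)-2\nrg(\sigma)
=\KL(\rho\mid\sigma)+\KL(\rho_*\mid\sigma)\ge\tfrac14\|r-r_*\|_{L^1(\Leb\otimes\nu)}^2 .
\end{equation}
In particular $\rho_*$ is unique.

For a bound in the opposite direction we use the classical logarithmic Sobolev inequality in the following form. For each $B>0$ there is $C_{LS}=C_{LS}(X,B)$ such that, for every probability density $m$ on $X$ with $\osc\log m\le B$,
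\begin{equation}\label{eq:lsi}
\int_Xf^2\log(f^2)\,m\dd x\le C_{LS}\int_X|\nabla f|^2\,m\dd x
\qquad\text{if }f\in H^1(X),\ \int_Xf^2m\dd x=1 .
\end{equation}
For constant $m$ this is a consequence of the Sobolev and Poincar\'e inequalities, and the general case is the Holley--Stroock perturbation lemma; see \cite[Sections 5.1 and 6.2]{BGL}.

\begin{lemma}\label{lem:PL}
There is $\lambda>0$, depending only on $X$, $\|V\|_\infty$, $L$ and the lower and upper bounds of $\mu$, such that
\[
2\lambda\big(\nrg(\rho)-\nrg(\rho_*)\big)\le\diss(\rho,\Pi)
\]
for all $\rho\in\adm$ with $\fish(\rho)<\infty$ and all $\Pi\in H^1(X)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:static}~iii) we may take $\Pi=\Pi[\rho]$. By \eqref{eq:pressure}, the function $p:=\Pi-\log\mu$ satisfies the assumption of Lemma~\ref{lem:bounded} in the appendix with $b=b_\rho$. Hence $\osc(\Pi-V)\le B$, with $B$ depending only on the listed quantities. Put
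\[
\phi(y):=\log\int_Xe^{\Pi-V}\dd x,\qquad m:=e^{\Pi-V-\phi},\qquad\sigma:=m\,\Leb\otimes\nu .
\]
Each $m(\cdot,y)$ is a probability density to which \eqref{eq:lsi} applies. For $\nu$-a.e.\ $y$, the function $f:=\sqrt{r/m}$ is a product of two $H^1(X)$ functions, and $\nabla f=\frac12fv$. Since $m$ is bounded below and $\diss(\rho,\Pi)<\infty$, it lies in $H^1(X)$ for $\nu$-a.e.\ $y$.

As $\phi$ depends only on $y$, its integral is the same for all couplings. So \eqref{eq:gibbs}, followed by \eqref{eq:lsi} in each fiber, gives
\[
\nrg(\rho)-\nrg(\rho_*)=\KL(\rho\mid\sigma)-\KL(\rho_*\mid\sigma)\le\KL(\rho\mid\sigma)\le\frac{C_{LS}}4\,\diss(\rho,\Pi).\qedhere
\]
\end{proof}

\begin{theorem}[Convergence to the minimizer]\label{thm:asymptotic}
Every weak solution obtained in Theorem~\ref{thm:existence} satisfies
\[
\tfrac14\|r_t-r_*\|^2_{L^1(\Leb\otimes\nu)}\le\nrg(\rho_t)-\nrg(\rho_*)\le e^{-\lambda t}\big(\nrg(\rho^0)-\nrg(\rho_*)\big)
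\qquad\text{for all }t\ge0,
\]
with $\lambda$ from Lemma~\ref{lem:PL}, which does not depend on $\nu$. In particular $\rho_t\to\rho_*$ as $t\to\infty$. The pressure $\Pi[\rho_t]$ tends to $\Pi[\rho_*]$ in $H^1(X)$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:discrete}~i) and Lemma~\ref{lem:PL} give
\[
(1+\lambda\tau)\big(\nrg(\rho^n_\tau)-\nrg(\rho_*)\big)\le\nrg(\rho^{n-1}_\tau)-\nrg(\rho_*).
\]
We iterate up to $n=\lceil t/\tau\rceil$, let $\tau\to0$, and use the lower semicontinuity of $\nrg$ and \eqref{eq:pinsker}. For the pressure, subtracting the two equations \eqref{eq:pressure} yields
\[
\|\nabla(\Pi[\rho_t]-\Pi[\rho_*])\|_\mu^2\le\|b_{\rho_t}-b_{\rho_*}\|_\mu^2\le2L^2\|r_t-r_*\|_{L^1(\Leb\otimes\nu)},
\]
and Poincar\'e's inequality concludes the proof.
\end{proof}

\begin{remark}
Convergence also holds for any weak solution, however constructed, that is uniformly $\wass$-continuous and has $\int_0^\infty\diss(\rho,\Pi)<\infty$. Indeed, Lemma~\ref{lem:PL} and \eqref{eq:pinsker} make $\|r_t-r_*\|_{L^1}^2$ integrable in time. So the uniformly continuous function $\wass(\rho_t,\rho_*)^4\le C\|r_t-r_*\|_{L^1}^2$ is integrable, and tends to zero.
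\end{remark}

\begin{remark}
The familiar form of the entropic plan was not needed, but it comes out of Lemma~\ref{lem:step}. For $\hat\rho=\rho_*$ the minimizer is $\rho_*$ itself, so $\nabla\phi=-v=0$ by \eqref{eq:EL}. Then \eqref{eq:mean} identifies the pressure, and $r_*(x,y)=\exp\big(\Pi[\rho_*](x)-\phi(y)-V(x,y)\big)$.
\end{remark}

\appendix

\section{A bound on the pressure}

The following estimate is due to Stampacchia \cite{Stampacchia}. We include the proof for the Neumann problem.

\begin{lemma}\label{lem:bounded}
Let $|b|\le L$, and let $p\in H^1(X)$ satisfy $\int\nabla\xi\cdot\nabla p\dd\mu=\int\nabla\xi\cdot b\dd\mu$ for all $\xi\in H^1(X)$. Then the essential oscillation of $p$ is bounded by a constant that depends only on $X$, $L$ and the lower and upper bounds of $\mu$.
\end{lemma}

\begin{proof}
Subtract a Lebesgue median from $p$. For $h\ge0$ put $f_h:=(p-h)_+$ and $a(h):=|\{p>h\}|\le|X|/2$. Testing with $f_h$ and using the Cauchy--Schwarz inequality gives $\|\nabla f_h\|_{L^2}\le Ca(h)^{1/2}$. Since $f_h$ vanishes on half of $X$, the Sobolev--Poincar\'e inequality gives $\|f_h\|_{L^q}\le C\|\nabla f_h\|_{L^2}$ for some $q>2$. By H\"older's inequality,
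\[
G(h):=\int_Xf_h\dd x\le Ca(h)^\beta,\qquad\beta:=\tfrac32-\tfrac1q>1 .
\]
The function $G$ is Lipschitz, with $G'=-a$ a.e.\ and $G(0)\le C$. Therefore $(G^{1-1/\beta})'\le-1/C$ as long as $G>0$, and $G$ vanishes at some $h\le C$. This bounds $p$ from above, and the same argument applies to $-p$.
\end{proof}

\end{document}
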